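# Endpoint compactness of Calderón–Zygmund operators: Dini kernels and non-doubling measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olsen and Villarroya characterized the Calderón–Zygmund operators with Hölder kernels that are compact from $L^1(\mathbb R^d)$ to $L^{1,\infty}(\mathbb R^d)$. We give a characterization for every Dini kernel and every measure of power growth. For non-doubling measures, compactness on $L^2$ no longer implies endpoint compactness, and we identify the missing condition. For Lebesgue measure, we show that the theorem fails for every non-Dini modulus, and we find the sharp bound for the endpoint essential norm in terms of the $L^2$ essential norm.

## 1. Introduction

### Previous results

Olsen and Villarroya [OV] proved that a singular integral with Hölder kernel is compact from $L^1(\mathbb R^d)$ to $L^{1,\infty}(\mathbb R^d)$ if and only if it has a "compact kernel", satisfies the weak compactness condition, and has $T1,T^*1\in\mathrm{CMO}$. By [V1], this is equivalent to compactness on $L^2$. Mitkovski and Stockdale [MS] removed the compact-kernel hypothesis from the $L^2$ criterion, and a testing version is in [BLOT]. Cao, Liu, Si and Yabuta [CLSY] proved a weighted bilinear endpoint theorem. All these results concern Hölder kernels and Lebesgue measure.

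Away from the endpoint, J. Li [LiJ] proved a bilinear compact $T1$ theorem under the condition $\int_0^1\omega(t)(1+\log\frac1t)^{1/2}\frac{dt}t<\infty$ on the modulus of continuity of the kernel. The same condition appears in the non-doubling $T1$ theorem for boundedness of Grau de la Herrán and Hytönen [GH]. K. Li [LiK] recently reached the plain Dini condition, for boundedness with respect to Lebesgue measure. For non-doubling measures, compactness on $L^p$ with $p>1$ was studied by Villarroya [V2] for Hölder kernels with a decay condition, and by Puliatti [P] for the Cauchy transform on $L^2$.

I know of no earlier characterization of endpoint compactness for Dini kernels or for non-doubling measures.

### Setting

Let $0<n\le d$, and let $\mu\ne0$ be a Radon measure on $\mathbb R^d$ with
$$\mu(B(x,r))\le C_\mu r^n\qquad(x\in\mathbb R^d,\ r>0).$$
Put $X=\operatorname{supp}\mu$. Function spaces are taken with respect to $\mu$.

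A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. It is *Dini* if
$$\Omega(t):=\int_0^t\omega(u)\frac{du}u<\infty .$$

An *$\omega$-CZO* is a bounded operator $T$ on $L^2$ such that $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ for compactly supported $f\in L^2$ and a.e. $x\notin\operatorname{supp}f$. For $x,y,y'\in X$ with $x\ne y$ and $2|y-y'|\le|x-y|$, the kernel must satisfy
$$|K(x,y)|\le\frac{\kappa}{|x-y|^n},$$
$$|K(x,y)-K(x,y')|+|K(y,x)-K(y',x)|\le\frac{\kappa}{|x-y|^n}\,\omega\Big(\frac{|y-y'|}{|x-y|}\Big).$$
The least such constant is $\kappa=\kappa(T)$. The transpose with respect to $\langle f,g\rangle=\int fg\,d\mu$ is $T^t$.

We write $\|T\|$ for the norm on $L^2$ and $\|T\|_{\rm wk}$ for the quasi-norm from $L^1$ to $L^{1,\infty}$. The corresponding distances to the compact operators are $\|T\|_{\rm ess}$ and $\|T\|_{\rm wk,ess}$. Implicit constants depend only on $d,n,C_\mu,\omega$.

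Cubes are half-open and axis-parallel. If $\mu(Q)>0$, put $e_Q=\mu(Q)^{-1/2}1_Q$. We write $(y,r)\to\infty$ when $|y|+r+1/r\to\infty$. Our two conditions are the following.

**(T)** The sets $\{Te_Q\}_Q$ and $\{T^te_Q\}_Q$ are relatively compact in $L^2$.

**(V)** As $(y,r)\to\infty$ with $y\in X$,
$$a_T(y,r):=\int_{r\le|x-y|<2r}|K(x,y)|\,d\mu(x)\longrightarrow0 .$$

For Lebesgue measure, (T) says that $\|Te_Q\|_2+\|T^te_Q\|_2\to0$ as $Q$ becomes small, large or remote.

### New results

**Theorem A.** *Let $\omega$ be Dini and let $T$ be an $\omega$-CZO. Then $T$ is compact on $L^2(\mu)$ if and only if* (T) *holds. Moreover, the following are equivalent.*

- (a) *$T$ is compact from $L^1(\mu)$ to $L^{1,\infty}(\mu)$.*
- (b) (T) *holds, and $\{K(\cdot,y):y\in X\}$ is relatively compact in $L^{1,\infty}(\mu)$.*
- (c) (T) *and* (V) *hold.*
- (d) *$T$ is compact on $L^2(\mu)$ and* (V) *holds.*

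**Theorem B.** *If $\mu$ is doubling on its support, then* (V) *can be omitted from* (c) *and* (d). *In general it cannot. For Lebesgue measure restricted to a suitable compact subset of $\mathbb R$, there is a trace class CZO with smooth kernel that is not compact from $L^1$ to $L^{1,\infty}$, although its transpose is.*

In the next two theorems $\mu$ is Lebesgue measure and $n=d$. The space $\mathrm{CMO}$ is the closure of $C_c(\mathbb R^d)$ in $\mathrm{BMO}$. Put $V_{z,t}\varphi=t^{-d/2}\varphi((\cdot-z)/t)$. We say that $T$ has the *weak compactness property* if $\langle TV_{z,t}\varphi,V_{z,t}\psi\rangle\to0$ as $(z,t)\to\infty$, for all $\varphi,\psi\in C_c^\infty$.

**Theorem C.** *Let $\omega$ be Dini and let $T$ be an $\omega$-CZO on $L^2(\mathbb R^d)$. The following are equivalent.*

- (i) *$T$ is compact from $L^1$ to $L^{1,\infty}$.*
- (ii) *$T$ is compact on $L^2$.*
- (iii) *$T$ has the weak compactness property and $T1,T^t1\in\mathrm{CMO}$.*
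- (iv) *$T$ is compact from $L^1(w)$ to $L^{1,\infty}(w)$ for every $w\in A_1$.*

**Theorem D.** (1) *If $\omega$ is Dini, then for $0<\varepsilon\le1$,*
$$\sup\big\{\|T\|_{\rm wk,ess}:\ \kappa(T)\le1,\ \|T\|_{\rm ess}\le\varepsilon\big\}\approx\inf_{A\ge1}\big(A^{d/2}\varepsilon+\Omega(1/A)\big).$$
*For $\omega(t)=t^\delta$, the right side is comparable to $\varepsilon^{2\delta/(d+2\delta)}$.*

(2) *If $\omega$ is not Dini, there is an $\omega$-CZO that is bounded on $L^1$ and $L^\infty$ and satisfies* (ii) *and* (iii), *but not* (i).

Thus the equivalence of (i)–(iii) holds for a modulus $\omega$ exactly when $\omega$ is Dini.

As in [MS], boundedness on $L^2$ is part of our definition of a CZO. It follows from either side of the equivalence in [OV]. Condition (T) uses all cubes and the full norm of $Te_Q$, whereas [V2] uses local testing together with a decay condition on the kernel.

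### Borrowed ideas

Good and bad cubes are due to Nazarov, Treil and Volberg [NTV], and we use a single random grid as in [H]. Grouping scales into blocks of doubling length is the device behind [LiK]; see also [HRT]. The Schur multiplier argument of Section 2 follows Liaw and Treil [LT]. Section 4 modifies Tolsa's Calderón–Zygmund decomposition [To]. The interpolation step in Section 5 is that of [OV].

## 2. Truncations

Until Section 7, $\omega$ is Dini. Concavity gives $t\le\omega(t)$ for $t\le1$, and $\omega\le\Omega$. It also gives $\omega(ct)\le c\,\omega(t)$ and $\Omega(ct)\le c\,\Omega(t)$ for $c\ge1$. Summing over dyadic annuli yields
$$\int_{u\le|x-y|\le v}\frac{d\mu(x)}{|x-y|^n}\lesssim\log\frac{2v}u,\qquad \int_{|x-y|\ge u}\omega\Big(\frac\rho{|x-y|}\Big)\frac{d\mu(x)}{|x-y|^n}\lesssim\Omega(\rho/u).\tag{2.1}$$
Hence, if $h\in L^2$ has mean zero and is supported in $\overline B(z,\rho)$ with $z\in X$, then
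$$\int_{|x-z|\ge A\rho}|Th|\,d\mu\lesssim\kappa\,\Omega(1/A)\|h\|_1\qquad(A\ge2).\tag{2.2}$$
In particular $Th\in L^1$.

If $|m|\le1$ and $|\nabla m(x,y)|\lesssim|x-y|^{-1}$, then $mK$ satisfies the kernel estimates with constant $\lesssim\kappa$.

Fix a smooth radial function $\phi$ with $1_{B(0,1)}\le\phi\le1_{B(0,2)}$. For $R\ge1$, let $T_R$ be the integral operator with kernel $m_RK$, where
$$m_R(x,y)=\phi(x/R)\,\phi(y/R)\,\big(1-\phi(R(x-y))\big).$$
Then $\kappa(T_R)\lesssim\kappa$. The kernel of $T_R$ is continuous and compactly supported on $X\times X$. By Arzelà–Ascoli, $T_R$ is compact on $L^1$ and on $L^2$.

**Lemma 2.1.** *We have $\|T_R\|\lesssim\|T\|$ and*
$$\limsup_{R\to\infty}\|T-T_R\|\lesssim\|T\|_{\rm ess}.$$
*If $\epsilon(\ell):=\sup_{\ell(Q)=\ell}\|Te_Q\|_2\to0$ as $\ell\to0$, then $T_R\to T$ strongly.*

*Proof.* Write $\phi(z)=\int\widehat\phi(\xi)e^{i\xi\cdot z}d\xi$. Let $M_\xi$ be multiplication by $e^{i\xi\cdot x}$. For a bounded operator $S$ on $L^2$, define
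$$L_RS=\int\widehat\phi(\xi)M_{R\xi}SM_{-R\xi}\,d\xi,\qquad \Gamma_RS=\phi(\cdot/R)\,(S-L_RS)\,\phi(\cdot/R),$$
where the integral is strong. Then $\|\Gamma_RS\|\lesssim\|S\|$.

If $S$ is Hilbert–Schmidt, $\Gamma_R$ multiplies its kernel by $m_R$. Since $\mu$ has no atoms, $\Gamma_RS\to S$ in Hilbert–Schmidt norm. It follows that $\|\Gamma_RS-S\|\to0$ for every compact $S$.

We claim that $\Gamma_RT=T_R$. It suffices to prove
$$\langle(T-L_RT)f,g\rangle=\iint\big(1-\phi(R(x-y))\big)K(x,y)f(y)g(x)\,d\mu(y)\,d\mu(x)$$
when the supports of $f$ and $g$ have diameter less than $1/(2R)$. If the supports are disjoint, this is Fubini's theorem. Otherwise $\phi(R(x-y))=1$ on their product, so the right side is zero. The left side is then zero for every finite rank operator in place of $T$. It is therefore zero for $T$, which is a strong limit of a bounded sequence of such operators.

The claim gives the first assertion. The second follows by writing, for compact $C$,
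$$T-T_R=(T-C)-\Gamma_R(T-C)+(C-\Gamma_RC).$$

For the last assertion it suffices to show that $(L_RT)f\to0$ for $f\in C_c$. Fix $0<\delta<1$. Tile $\mathbb R^d$ by cubes $Q$ of side $\delta/R$ and centre $c_Q$. Let $F=\sum_Q\langle f\rangle_Q1_Q$, where $\langle f\rangle_Q$ is the $\mu$-average. Then $F\to f$ in $L^2$ as $R\to\infty$.

Replacing $M_{-R\xi}F$ by $\sum_Qe^{-iR\xi\cdot c_Q}\langle f\rangle_Q1_Q$ makes an $L^2$ error $O(\delta|\xi|\,\|f\|_2)$. Hence
$$\|(L_RT)F\|_2\lesssim\delta\|T\|\|f\|_2+\Big\|\sum_Q\langle f\rangle_Q\,\phi(R(\cdot-c_Q))\,T1_Q\Big\|_2 .$$
The cutoffs have overlap $O(\delta^{-d})$, so the last term is $\lesssim\delta^{-d/2}\epsilon(\delta/R)\|f\|_2$. Let $R\to\infty$ and then $\delta\to0$. ∎

## 3. A testing inequality for Dini kernels

Put $\mathfrak t(T)=\sup_Q(\|Te_Q\|_2+\|T^te_Q\|_2)$. The following non-doubling $T1$ estimate needs only Dini regularity, and the coefficient of $\kappa$ can be made arbitrarily small.

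**Proposition 3.1.** *There is $b_0=b_0(d)$ such that, for every integer $b\ge b_0$,*
$$\|T\|\lesssim b^d\,\mathfrak t(T)+\kappa(T)\,\Omega(b^{-1/4}).$$

*Proof.* Write $\mathfrak t=\mathfrak t(T)$ and assume $b\ge256d$. No implicit constant depends on $b$.

**Step 1: reduction to good cubes.** Let $\sigma_i$, $i\in\mathbb Z$, be independent and uniformly distributed in $\{0,\dots,b-1\}^d$. Set
$$\mathcal D_j=\Big\{b^j(m+[0,1)^d)+\sum_{i<j}b^i\sigma_i:\ m\in\mathbb Z^d\Big\}.$$
Cubes of measure zero are ignored. Let $E_j$ be the $\mu$-conditional expectation on $\mathcal D_j$. Put $f_j=E_{j-1}f-E_jf$, and $\Delta_If=1_If_j$ for $I\in\mathcal D_j$.

Almost surely the ancestors of each cube exhaust $\mathbb R^d$. Then $f=Pf+\sum_I\Delta_If$ is an orthogonal decomposition, where $P$ is the projection onto constants if $\mu$ is finite and $P=0$ otherwise. Testing on cubes that increase to $\mathbb R^d$ gives $\|TP\|,\|T^tP\|\le\mathfrak t$.

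Let $I^{(k)}$ be the $k$th ancestor of $I\in\mathcal D_j$. Call $I$ *good* if
$$\operatorname{dist}(I,\mathbb R^d\setminus I^{(k)})\ge b^{j+k/2}\qquad\text{for all }k\ge1 .$$
For fixed $j$ and $m$, the function $\Delta_If$ depends only on $(\sigma_i)_{i<j}$, while goodness depends only on $(\sigma_i)_{i\ge j}$. The position of $I$ in $I^{(k)}$ is uniformly distributed, so $I$ is bad with probability at most $4d\sum_{k\ge1}b^{-k/2}$. Therefore
$$\mathbb E\Big\|\sum_{I\text{ bad}}\Delta_If\Big\|_2\le C_d\,b^{-1/4}\|f\|_2 .$$

For unit vectors $f,g$, the expected contribution of the bad parts to $\langle Tf,g\rangle$ is thus at most $2C_db^{-1/4}\|T\|$. This can be absorbed when $b$ is large.

It remains to bound $|\langle Tf,g\rangle|$ for a fixed grid, where $f$ and $g$ are finite sums of martingale differences on good cubes and $\|f\|_2,\|g\|_2\le1$.

**Step 2: paraproducts.** For finite sums $F,G$ of martingale differences, put
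$$\pi(F,G)=\sum_{i\ge j+2}F_jG_i=\sum_jF_j\,E_{j+1}G .$$
The terms of the last sum are martingale differences. Davis's inequality [D] bounds the $L^1$ norm of a martingale by an absolute constant times the $L^1$ norm of its square function. Together with Doob's inequality, it gives
$$\|\pi(F,G)\|_1\lesssim\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\sup_j|E_jG|\Big\|_1\lesssim\|F\|_2\|G\|_2 .\tag{3.1}$$

We next show that
$$\Big|\int T\pi(f,g)\,d\mu\Big|\lesssim C_0:=\mathfrak t+\kappa\,\Omega(b^{-1/2}).\tag{3.2}$$
Let $\beta_I$ be the norm of the functional $h\mapsto\int Th\,d\mu$ on the range of $\Delta_I$. Choose $h_I$ in that range with $\|h_I\|_2^2=\beta_I^2=\int Th_I\,d\mu$.

Fix a cube $Q$ of the grid, and let $h=\sum h_I$ over a finite family of good cubes $I\subsetneq Q$. Then
$$\Big|\int_QTh\,d\mu\Big|=|\langle h,T^t1_Q\rangle|\le\mathfrak t\,\mu(Q)^{1/2}\|h\|_2 .$$
If $J$ is a maximal cube of the family, then $h1_J$ has mean zero and $\operatorname{dist}(J,Q^c)\ge b^{1/2}\ell(J)$. Summing (2.2) over these $J$ gives
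$$\int_{Q^c}|Th|\,d\mu\lesssim\kappa\,\Omega(b^{-1/2})\|h\|_1 .$$
Thus $\|h\|_2^2=\int Th\,d\mu\lesssim C_0\mu(Q)^{1/2}\|h\|_2$, and hence
$$\sum_{I\subsetneq Q,\ I\text{ good}}\beta_I^2\lesssim C_0^2\,\mu(Q).$$
The martingale Carleson embedding theorem, which holds for every measure with an absolute constant, now gives
$$\Big|\int T\pi(f,g)\,d\mu\Big|\le\sum_{I\text{ good}}\beta_I\,|\langle g\rangle_{I^{(1)}}|\,\|\Delta_If\|_2\lesssim C_0 .$$
This proves (3.2). The same bound holds for $\int T^t\pi(g,f)\,d\mu$.

It remains to estimate $\Lambda_T(f,g)$, where for an $\omega$-CZO $S$ we define the bilinear form
$$\Lambda_S(F,G)=\langle SF,G\rangle-\int S\pi(F,G)\,d\mu-\int S^t\pi(G,F)\,d\mu .$$

**Step 3: single scales.** For $s\in\mathbb Z$ let $\rho_s=b^{s+1/2}/4$. Let $U_s$ be the integral operator with kernel
$$K_s(x,y)=K(x,y)\Big[\phi\Big(\frac{x-y}{\rho_{s+1}}\Big)-\phi\Big(\frac{x-y}{\rho_s}\Big)\Big].$$
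This kernel is supported where $\rho_s\le|x-y|\le2\rho_{s+1}$.

For $N\ge0$ put $\tau_N=\omega(b^{-N-1/2})\log b$. Comparing $\tau_N$ with the integral of $\omega(t)/t$ over $[b^{-N-1/2},b^{-N-1/4}]$ shows that
$$\sum_{N\ge0}\tau_N\le4\,\Omega(b^{-1/4}).\tag{3.3}$$

We claim that, for $p=1,2$,
$$E_{s-N}h=0\quad\Longrightarrow\quad\|U_sh\|_p+\|U_s^th\|_p\lesssim\kappa\,\tau_N\|h\|_p .\tag{3.4}$$
Choose a point of $X$ in each cube of $\mathcal D_{s-N}$, and let $c(y)$ be the point chosen in the cube containing $y$. By cancellation, we may replace $K_s(x,y)$ in $U_sh$ by $K_s(x,y)-K_s(x,c(y))$.

Since $|y-c(y)|\le\sqrt d\,b^{s-N}\le\rho_s/4$, this difference is supported where $\frac34\rho_s\le|x-y|\le3\rho_{s+1}$. There it is $\lesssim\kappa\,\omega(b^{-N-1/2})|x-y|^{-n}$. Schur's test and (2.1) give (3.4) for $U_s$. The proof for $U_s^t$ is the same.

**Step 4: decomposition of $\Lambda_T$.** Let $i\ge j+2$. For $S=T$ or $S=U_s$,
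$$\Lambda_S(f_j,g_i)=\sum_{I\in\mathcal D_j}\int\big(g_i-\langle g_i\rangle_I\big)\,S\Delta_If\,d\mu .$$
The first factor vanishes on $I^{(i-j-1)}$. By goodness, the integral therefore involves only points at distance at least $b^{(i+j-1)/2}\ge b^{j+1/2}$ from $I$. At such distances $K=\sum_{s\ge j}K_s$.

The case $j\ge i+2$ is symmetric. So, whenever $|i-j|\ge2$,
$$\Lambda_T(f_j,g_i)=\sum_{s\ge\min(i,j)}\Lambda_{U_s}(f_j,g_i).$$
The interchange of sum and integral is justified by (3.3) and (3.4) with $p=1$.

The same distance bound, compared with the support of $K_s$, shows that
$$\min(i,j)\le s\ \text{ and }\ \Lambda_{U_s}(f_j,g_i)\ne0\quad\Longrightarrow\quad i+j\le2s+3 .\tag{3.5}$$
For $|i-j|\le1$ this implication is trivial, and $\Lambda_S(f_j,g_i)=\langle Sf_j,g_i\rangle$. Hence $\Lambda_T(f,g)=\Sigma_1-\Sigma_2+\Sigma_3$, where
$$\Sigma_1=\sum_s\ \sum_{\min(i,j)\le s}\Lambda_{U_s}(f_j,g_i),$$
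$$\Sigma_2=\sum_{|i-j|\le1}\ \sum_{s\ge\min(i,j)}\langle U_sf_j,g_i\rangle,\qquad \Sigma_3=\sum_{|i-j|\le1}\langle Tf_j,g_i\rangle .$$

**Step 5: the sum $\Sigma_1$.** The integer intervals $[N,2N]$ with $N=2^q-1$, $q\ge0$, partition the nonnegative integers. Fix such an $N$ and fix $s$. Put
$$W=[s-2N,\,s-N],\qquad W'=(s-N,\,s+2N+3].$$
By (3.5), the sum over pairs $(j,i)$ with $s-\min(i,j)\in[N,2N]$ equals the sum over the two rectangles $W\times(W\cup W')$ and $W'\times W$.

The sum over either rectangle is $\Lambda_{U_s}(F,G)$, where $F$ and $G$ are the corresponding sums of the $f_j$ and the $g_i$. One of $F,G$ is annihilated by $E_{s-N}$. So are $\pi(F,G)$ and $\pi(G,F)$, because each of their terms $f_jg_i$ is annihilated by $E_{\min(i,j)}$. By (3.4) and (3.1),
$$|\Lambda_{U_s}(F,G)|\lesssim\kappa\,\tau_N\|F\|_2\|G\|_2 .$$

For fixed $N$, each index belongs to $W\cup W'$ for $4N+4$ values of $s$. We sum in $s$ using Cauchy–Schwarz and orthogonality. Since $\tau_N$ is nonincreasing, we obtain
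$$|\Sigma_1|\lesssim\kappa\sum_{q\ge0}2^q\tau_{2^q-1}\le2\kappa\sum_{N\ge0}\tau_N\lesssim\kappa\,\Omega(b^{-1/4}).$$

**Step 6: the sums $\Sigma_2$ and $\Sigma_3$.** Applying (3.4) with $N=s-\min(i,j)$, and then (3.3), gives $|\Sigma_2|\lesssim\kappa\,\Omega(b^{-1/4})$.

For $\Sigma_3$, let $bI$ be the concentric dilate of $I$ and write
$$Tf_j=\sum_{I\in\mathcal D_j}1_{bI}\,T\Delta_If+\sum_{I\in\mathcal D_j}1_{(bI)^c}\,T\Delta_If .$$
Testing on the $b^d$ children of $I$ gives $\|T\Delta_If\|_2\le b^{d/2}\mathfrak t\|\Delta_If\|_2$. The cubes $bI$ have overlap $O(b^d)$. So the first sum has norm $\lesssim b^d\mathfrak t\|f_j\|_2$.

By cancellation, the second sum is bounded at $x$ by a constant times
$$\kappa\int_{|x-y|\ge b^{j+1}/4}\omega\Big(\frac{b^j}{|x-y|}\Big)\frac{|f_j(y)|}{|x-y|^n}\,d\mu(y).$$
By Schur's test and (2.1), its norm is $\lesssim\kappa\,\Omega(1/b)\|f_j\|_2$. Hence $|\Sigma_3|\lesssim b^d\mathfrak t+\kappa\,\Omega(1/b)$, which completes the proof. ∎

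**Corollary 3.2.** *$T$ is compact on $L^2$ if and only if* (T) *holds.*

*Proof.* Necessity is clear, so assume (T). As $\ell(Q)\to0$ we have $\mu(Q)\to0$, so $e_Q\to0$ weakly. By (T), $\|Te_Q\|_2\to0$. Lemma 2.1 then gives $T_R\to T$ strongly.

Let $\mathcal B$ be the closed unit ball of $L^2$ with the weak topology, and let $\mathcal K$ be the closure of $\{e_Q\}$ in $\mathcal B$. Both are compact and metrizable. By (T), the operators $T$ and $T^t$ map $\mathcal K$ into norm-compact sets. They are therefore weak-to-norm continuous on $\mathcal K$, as are $T_R$ and $T_R^t$.

It follows that the functions
$$\Phi_R(e,g)=\big(\langle(T-T_R)e,g\rangle,\ \langle(T-T_R)^te,g\rangle\big),\qquad R\in\mathbb N,$$
are continuous on $\mathcal K\times\mathcal B$. They are uniformly bounded and tend to zero pointwise. By dominated convergence they tend to zero weakly in $C(\mathcal K\times\mathcal B;\mathbb C^2)$.

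By Mazur's theorem, there are convex combinations $C$ of the $T_R$ with $\mathfrak t(T-C)$ arbitrarily small. Each such $C$ is compact and satisfies $\kappa(T-C)\lesssim\kappa$. Proposition 3.1 gives $\|T\|_{\rm ess}\lesssim\kappa\,\Omega(b^{-1/4})$ for every large $b$. Hence $\|T\|_{\rm ess}=0$. ∎

## 4. A weak-type inequality with small constant

Put $a(T)=\sup_{y\in X,\,r>0}a_T(y,r)$. Note that $a(T)\lesssim\kappa$.

**Proposition 4.1.** *For every $A\ge30$,*
$$\|T\|_{\rm wk}\lesssim A^{(n+1)/2}\|T\|+a(T)\log A+\kappa(T)\,\Omega(1/A).$$

*Proof.* Assume $T\neq0$. By density it suffices to treat $f\in C_c$ with $\|f\|_1=1$. Fix $\lambda>0$, and put $\theta=A^{(n+1)/2}\|T\|$ and $\alpha=\lambda/\theta$. We may assume $\mu(\mathbb R^d)>1/\alpha$, since otherwise $\mu(|Tf|>\lambda)\le\theta/\lambda$.

**Selection of balls.** Let $G$ be the set of $z\in X\cap\operatorname{supp}f$ such that, for some $r>0$,
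$$\int_{B(z,r)}|f|\,d\mu>\alpha\,\mu(B(z,10r)).\tag{4.1}$$
These radii are uniformly bounded, because $\operatorname{supp}f$ is compact and $\mu(\mathbb R^d)>1/\alpha$. For each $z\in G$, choose a radius satisfying (4.1) and larger than half the supremum of all such radii at $z$.

The $5r$ covering lemma selects disjoint balls $B(z_i,r_i)$ among these, with $G\subset\bigcup_iB(z_i,5r_i)$. The set $E=\bigcup_iB(z_i,10r_i)$ satisfies
$$\mu(E)\le1/\alpha=\theta/\lambda .$$
Also, (4.1) fails at $z_i$ for every $r\ge2r_i$.

By differentiation of measures, $\liminf_{r\to0}r^{-d}\mu(B(z,r))>0$ for $\mu$-a.e. $z$. At such points,
$$\liminf_{r\to0}\frac{\mu(B(z,10r))}{\mu(B(z,r))}\le10^d .$$
Hence $|f|\le10^d\alpha$ a.e. outside $G$.

Write $f=f_0+\sum_{i\ge1}f_i$, where $f_i$ is the restriction of $f$ to $B(z_i,5r_i)\setminus\bigcup_{l<i}B(z_l,5r_l)$. Then $\|f_0\|_2^2\lesssim\alpha$.

Let $B_i=B(z_i,\rho_i)$ be the first of the balls $B(z_i,5A^kr_i)$, $k\ge0$, for which
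$$\mu(AB_i)\le A^{n+1}\mu(B_i).$$
Such a ball exists by the growth condition. Put $\varphi_i=\mu(B_i)^{-1}\big(\int f_i\,d\mu\big)1_{B_i}$.

**The good part.** If $\rho_l\le\rho_i$ and $B_l$ meets $B_i$, then $B_l\subset3B_i$. Moreover,
$$\int_{3B_i}|f|\,d\mu\le\alpha\,\mu(30B_i)\le\alpha A^{n+1}\mu(B_i).$$
Expanding the square therefore gives
$$\Big\|\sum_i|\varphi_i|\Big\|_2^2\le2\sum_i\frac{\|f_i\|_1}{\mu(B_i)}\int_{3B_i}|f|\,d\mu\le2\alpha A^{n+1}.$$
So $g=f_0+\sum_i\varphi_i$ satisfies
$$\mu(|Tg|>\lambda/2)\lesssim\lambda^{-2}\|T\|^2\alpha A^{n+1}=\theta/\lambda .$$

**The bad part.** The series $f-g=\sum_i(f_i-\varphi_i)$ converges in $L^2$. By Chebyshev's inequality, it suffices to prove
$$\int_{E^c}|T(f_i-\varphi_i)|\,d\mu\lesssim\big(\theta+a(T)\log A+\kappa\,\Omega(1/A)\big)\|f_i\|_1 .\tag{4.2}$$
The integral over $(AB_i)^c$ is controlled by (2.2). Next,
$$\int_{AB_i}|T\varphi_i|\,d\mu\le\mu(AB_i)^{1/2}\|T\|\,\|\varphi_i\|_2\le\theta\|f_i\|_1 .$$

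It remains to estimate $\int_Z|K(x,y)|\,d\mu(x)$, where $Z=AB_i\setminus B(z_i,10r_i)$ and $y\in X\cap B(z_i,5r_i)$. On $Z$, the distances $|x-y|$ and $|x-z_i|$ agree within a factor of $2$.

The part of $Z$ outside $A^{-d-1}B_i$ is covered by $O(\log A)$ dyadic annuli about $y$. It contributes $\lesssim a(T)\log A$.

If a shell $A^{-l}B_i\setminus A^{-l-1}B_i$ with $l\ge d+1$ meets $Z$, the minimality of $B_i$ gives
$$\mu(A^{-l}B_i)\le A^{-l(n+1)}\mu(B_i)\lesssim A^{-l(n+1)}\rho_i^n .$$
That shell therefore contributes $\lesssim\kappa A^{n-l}$. The sum over $l\ge d+1$ is $\lesssim\kappa/A\le\kappa\,\Omega(1/A)$. This proves (4.2). ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem A

Corollary 3.2 gives the first assertion and the equivalence of (c) and (d). Write $K_y=K(\cdot,y)$.

**(d) ⇒ (a).** Let $S_R=T-T_R$. Then $\kappa(S_R)\lesssim\kappa$, and $\|S_R\|\to0$ by Lemma 2.1. We have $a_{S_R}\le a_T$, and $a_{S_R}(y,r)=0$ when $r\ge2/R$ and $|y|+2r\le R$. So (V) gives $a(S_R)\to0$.

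Apply Proposition 4.1 to $S_R$, letting first $R\to\infty$ and then $A\to\infty$. This gives $\|T-T_R\|_{\rm wk}\to0$. Each $T_R$ is compact on $L^1$, so (a) follows.

**(a) ⇒ (b).** By Proposition 4.1 for $T^t$, interpolation and duality, $T$ is bounded on $L^4$. We use [CP, Theorem 3.1]: an operator between quasi-Banach couples that is bounded at both ends and compact at one end is compact between the real interpolation spaces. Since
$$(L^1,L^4)_{2/3,2}=(L^{1,\infty},L^4)_{2/3,2}=L^2,$$
$T$ is compact on $L^2$. So (T) holds.

For $y\in X$, the functions $T\big(1_{B(y,1/k)}/\mu(B(y,1/k))\big)$ converge a.e. to $K_y$. By (a), a subsequence converges in $L^{1,\infty}$. Hence every $K_y$ lies in the closure of the image of the unit ball of $L^1$, which is compact.

**(b) ⇒ (c).** By relative compactness, any sequence $K_{y_k}$ that converges a.e. also converges in $L^{1,\infty}$.

Fix $y\in X$. Since $\mu$ has no atoms, there are $y_k\in X\setminus\{y\}$ tending to $y$. Then $K_{y_k}\to K_y$ in $L^{1,\infty}$, and each $K_{y_k}$ is bounded near $y$. Therefore
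$$\|K_y1_{B(y,r)}\|_{1,\infty}\to0\qquad(r\to0).$$

If $X$ is unbounded, take instead $y_k\in X$ with $|y_k|\to\infty$. Then $K_{y_k}\to0$ pointwise, hence in $L^{1,\infty}$. By (2.1), each $K_y-K_{y_k}$ is integrable near infinity. Therefore
$$\|K_y1_{B(y,r)^c}\|_{1,\infty}\to0\qquad(r\to\infty).$$
For bounded $X$ this is trivial.

Given $\varepsilon>0$, it follows that there is a finite set $H$ of bounded, compactly supported functions with this property: each $K_y$ equals $h+e$ for some $h\in H$, with $\|e\|_{1,\infty}\le\varepsilon$.

Put $Z=\{x:r\le|x-y|<2r\}$ and $M=\kappa r^{-n}$. Then $M\mu(Z)\lesssim\kappa$, and
$$a_T(y,r)\le\int_Z\min(|h|,M)\,d\mu+\int_Z\min(|e|,M)\,d\mu .$$
The second integral is at most
$$\int_0^M\min\big(\mu(Z),\varepsilon/t\big)\,dt\le2\big(\varepsilon M\mu(Z)\big)^{1/2}\lesssim(\varepsilon\kappa)^{1/2}.$$
The first is at most $\min\big(\|h\|_\infty\mu(Z),\,M\mu(\operatorname{supp}h)\big)$, and it vanishes when $r$ is bounded and $|y|$ is large. So it tends to zero as $(y,r)\to\infty$, uniformly over $h\in H$. Since $\varepsilon$ is arbitrary, (V) holds. ∎

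### Proof of Theorem B

Suppose $\mu$ is doubling on $X$ and $T$ is compact on $L^2$. Let $0<\eta<1/2$, $y\in X$ and $u=1_{B(y,\eta r)}/\mu(B(y,\eta r))$. For $|x-y|\ge r$, the kernel of $S_R=T-T_R$ at $(x,y)$ differs from $S_Ru(x)$ by $O(\kappa\,\omega(\eta)r^{-n})$. Cauchy–Schwarz and doubling give
$$a(S_R)\lesssim C_\eta\|S_R\|+\kappa\,\omega(\eta),$$
where $C_\eta$ depends only on $\eta$ and the doubling constant. Hence $a(S_R)\to0$. Each $T_R$ satisfies (V), so $T$ does too.

For the counterexample take $d=n=1$. For $k\ge1$ put
$$\ell_k=100^{-k},\qquad I_k=[\ell_k,2\ell_k],\qquad J_k=[5\ell_k,(5+4^{-k})\ell_k].$$
Let $\mu$ be Lebesgue measure on $\{0\}\cup\bigcup_k(I_k\cup J_k)$. Choose $u\in C_c^\infty((\frac12,3))$ equal to $1$ on $[1,2]$, and $v\in C_c^\infty((4,7))$ equal to $1$ on $[5,6]$. Set
$$K(x,y)=\sum_k\ell_k^{-1}u(x/\ell_k)\,v(y/\ell_k).$$
The terms have disjoint supports, on which $|x-y|\approx\ell_k$. So $|K|\lesssim|x-y|^{-1}$ and $|\nabla K|\lesssim|x-y|^{-2}$. On $L^2(\mu)$, the associated operator is
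$$Tf=\sum_k\ell_k^{-1}1_{I_k}\int_{J_k}f\,d\mu .$$
Its singular values are $2^{-k}$, so it is of trace class.

The $k$th term of $T^t$ has rank one and norm $4^{-k}$ on $L^1$. Thus $T^t$ is compact on $L^1$. However, $T$ maps the unit vectors $1_{J_k}/\mu(J_k)$ of $L^1$ to the functions $\ell_k^{-1}1_{I_k}$, whose mutual distances in $L^{1,\infty}$ are at least $1$. ∎

## 6. Proof of Theorem C

Theorems A and B give (i) ⇔ (ii). The implication (iv) ⇒ (i) is trivial. We keep the notation $S_R=T-T_R$.

**(ii) ⇒ (iii).** As $(z,t)\to\infty$, $V_{z,t}\varphi\to0$ weakly. This gives the weak compactness property.

For a ball $B$ and $A\ge2$, split $1=1_{AB}+1_{(AB)^c}$. Cauchy–Schwarz and (2.1) give
$$\|S_R1\|_{\rm BMO}\lesssim A^{d/2}\|S_R\|+\kappa\,\Omega(1/A).$$
Hence $T_R1\to T1$ in $\mathrm{BMO}$. Since $T_R1\in C_c$, we get $T1\in\mathrm{CMO}$. The same argument applies to $T^t$.

**(iii) ⇒ (ii).** Let $Q_0=[0,1)^d$. The map $(z,t)\mapsto Te_{z+tQ_0}$ is continuous into $L^2$. By Corollary 3.2 and symmetry, it suffices to show that this map vanishes at infinity.

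Let $(z_k,t_k)\to\infty$, and put
$$T^{(k)}=V_{z_k,t_k}^{-1}TV_{z_k,t_k},\qquad h_k=T^{(k)}1_{Q_0}.$$
We must show that $\|h_k\|_2\to0$.

The operators $T^{(k)}$ have the same kernel constant and the same $L^p$ norms as $T$. By the weak compactness property, they tend to zero in the weak operator topology. Their kernels $K^{(k)}$ are locally equicontinuous off the diagonal, so they tend to zero pointwise there. Thus $h_k\to0$ pointwise outside $\overline{Q_0}$.

Let $B$ be a ball with centre $c$ and $3B\subset Q_0$. By the definition of $T1$, on $B$ we have
$$h_k(x)=(T1)(z_k+t_kx)-\int_{Q_0^c}\big(K^{(k)}(x,y)-K^{(k)}(c,y)\big)\,dy+c_k$$
for some constants $c_k$.

The mean oscillation of the first term on $B$ tends to zero. Indeed, this holds with any function in $C_c$ in place of $T1$, and hence with any function in $\mathrm{CMO}$. The second term tends to zero boundedly, by dominated convergence. Finally, $\int_Bh_k\to0$ by weak convergence. Together these facts give $h_k\to0$ in $L^1(B)$.

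So $h_k\to0$ locally in measure. The sequence is bounded in $L^4$, and $|h_k(x)|\lesssim\kappa|x|^{-d}$ for large $|x|$. Hence $\|h_k\|_2\to0$.

**(ii) ⇒ (iv).** We use the following known bound. If $S$ has size constant $\sigma$ and satisfies the smoothness estimate with a concave function $\widetilde\omega$ in place of $\kappa\omega$, then for $w\in A_1$,
$$\|S\|_{L^1(w)\to L^{1,\infty}(w)}\le C_{d,w}\Big(\|S\|+\sigma+\int_0^1\widetilde\omega(t)\frac{dt}t\Big).\tag{6.1}$$
This is pointwise sparse domination [HRT, Le] combined with the weighted weak-type bound for sparse operators [DLR].

Let $\sigma_R$ be the size constant of $S_R$. Pair $S_R$ with the indicators of the balls of radius $\eta|x-y|$ about $x$ and $y$, where $\eta<1/10$. This gives
$$\sigma_R\lesssim\eta^{-d}\|S_R\|+\kappa\,\omega(\eta),$$
so $\sigma_R\to0$.

For $S_R$ we may take $\widetilde\omega=C\min(\kappa\omega,\sigma_R)$. Its Dini integral tends to zero by dominated convergence. By (6.1), $T_R\to T$ as operators from $L^1(w)$ to $L^{1,\infty}(w)$. An $A_1$ weight is locally integrable and locally bounded below, so each $T_R$ is compact on $L^1(w)$ by Arzelà–Ascoli. ∎

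## 7. Proof of Theorem D

### The upper bound

Let $\omega$ be Dini, let $S\neq0$ be an $\omega$-CZO, and let $A\ge1$. Apply the classical Calderón–Zygmund decomposition to $f$ at height $\alpha$. Around each selected cube $Q$, discard the concentric ball of radius $A\sqrt d\,\ell(Q)$. By (2.2),
$$\lambda\,|\{|Sf|>\lambda\}|\lesssim\Big(\|S\|^2\frac\alpha\lambda+A^d\frac\lambda\alpha+\kappa(S)\,\Omega(1/A)\Big)\|f\|_1 .$$
Choosing $\alpha=\lambda A^{d/2}/\|S\|$ gives
$$\|S\|_{\rm wk}\lesssim A^{d/2}\|S\|+\kappa(S)\,\Omega(1/A).$$
Take $S=T-T_R$ and use Lemma 2.1. This proves the upper bound in (1).

### A building block

Now let $\omega$ be any modulus. Let $L\ge1$ and $M\ge4L$, and put
$$\gamma=\int_{1/M}^{1/L}\omega(t)\frac{dt}t .$$
Fix a nonzero $\psi\in C_c^\infty(B(0,1/4))$ with $0\le\psi\le1$. Define
$$\psi_L(y)=\sum_{m\in\mathbb Z^d}\psi(y-Lm),\qquad h(z)=\frac{\omega(1/|z|)}{|z|^d}\big(\phi(z/M)-\phi(z/L)\big).$$
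The function $h$ is nonnegative, Lipschitz, and supported in $L\le|z|\le2M$. It satisfies $\int h\approx\gamma$. By concavity of $\omega$, also $|\nabla h(z)|\lesssim|z|^{-d-1}$ a.e.

Let $S$ be the integral operator with kernel
$$e^{ix_1}\,h(x-y)\,\psi_L(y)\,\phi(y/M).$$

**Lemma 7.1.** *The operator $S$ satisfies*
$$\kappa(S)\lesssim1,\qquad \|S\|_{L^1\to L^1}\lesssim\gamma,\qquad \|S\|_{L^\infty\to L^\infty}\lesssim L^{-d}\gamma,$$
$$\|S\|\lesssim L^{-d/2}\gamma,\qquad \|S^t1\|_\infty\lesssim L^{-1},\qquad \|S\|_{\rm wk}\gtrsim\gamma .$$

*Proof.* The factors $e^{ix_1}$ and $\psi_L(y)\phi(y/M)$ are bounded and Lipschitz, uniformly in $L$ and $M$. Concavity and monotonicity give
$$\omega(1/|z|)\min(1,t)\le\omega(t/|z|).$$
Together with the bounds on $h$ and $\nabla h$, this proves $\kappa(S)\lesssim1$.

The $L^1$ bound follows from $\int h\approx\gamma$. For $r\ge L$ we have $\int_{B(x,2r)}\psi_L\lesssim(r/L)^d$, and summing over dyadic annuli gives the $L^\infty$ bound. Interpolation gives the $L^2$ bound. Integration by parts gives
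$$|S^t1|\le\Big|\int e^{iz_1}h(z)\,dz\Big|\le\|\nabla h\|_1\lesssim1/L .$$

Finally, let $f=\psi_L1_{B(0,M)}$, so that $\|f\|_1\approx(M/L)^d$. The function $|Sf|=h*(\psi_L^21_{B(0,M)})$ is supported in $\overline B(0,3M)$. It is bounded by $C\gamma L^{-d}$ and has integral $\approx\gamma(M/L)^d$. It therefore exceeds $c\gamma L^{-d}$ on a set of measure at least $cM^d$. Thus $\|Sf\|_{1,\infty}\gtrsim\gamma\|f\|_1$. ∎

### Gluing the blocks

Take a sequence of blocks with parameters $(L_k,M_k)$ and a common value of $\gamma$. Conjugate the $k$th block by a translation and a dilation so that its kernel is supported in $B_k\times B_k$, where $B_k$ is the unit ball centred at $(10k,0,\dots,0)$. This preserves all the bounds of Lemma 7.1.

Let $T$ be the sum of the resulting operators. For each $x$, at most one block contributes to $K(x,\cdot)$ or to $K(\cdot,x)$. Hence $\kappa(T)\lesssim1$. The $L^p$ norm of $T$ is the supremum of the $L^p$ norms of the blocks.

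Choose $f_k$ supported in $B_k$ with $\|f_k\|_1=1$ and $\|Tf_k\|_{1,\infty}\gtrsim\gamma$. The functions $Tf_k$ have disjoint supports, so
$$\|T(f_k-f_l)\|_{1,\infty}\gtrsim\gamma\qquad(k\ne l).$$
For a compact operator $C$, on the other hand, $\inf_{k\ne l}\|C(f_k-f_l)\|_{1,\infty}=0$. Therefore
$$\|T\|_{\rm wk,ess}\gtrsim\gamma .\tag{7.1}$$

**The lower bound in (1).** Since $\Omega(1)\ge1$, we can choose $L\ge1$ with $L^{-d/2}\Omega(1/L)=\varepsilon$. Choose $M\ge4L$ so large that $\gamma\ge\Omega(1/L)/2$, and use these parameters for every block. Then $\kappa(T)\lesssim1$ and $\|T\|\lesssim\varepsilon$. By (7.1),
$$\|T\|_{\rm wk,ess}\gtrsim\Omega(1/L)=\tfrac12\big(L^{d/2}\varepsilon+\Omega(1/L)\big).$$
Multiplying $T$ by a small constant completes the proof of (1).

**Proof of (2).** Let $L_k=k$. Since $\omega$ is not Dini, we can choose $M_k$ so that $\gamma=2$. As $\omega\le1$ on $[0,1]$, this forces $M_k\ge e^2L_k>4L_k$.

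The resulting operator $T$ is bounded on $L^1$ and $L^\infty$. On $L^2$ it is a direct sum of compact operators whose norms tend to zero. So it is compact, and it has the weak compactness property.

The functions $T1$ and $T^t1$ are continuous, supported in $\bigcup_kB_k$, and $O(1/k)$ on $B_k$. They are therefore uniform limits of functions in $C_c$, and so belong to $\mathrm{CMO}$. By (7.1), $T$ is not compact from $L^1$ to $L^{1,\infty}$. ∎
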